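\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\def\R{\mathbb R}\def\C{\mathbb C}\def\T{\mathbb T}
\def\A{\mathcal A}\def\B{\mathcal B}\def\O{\mathcal O}\def\HH{\mathcal H}
\def\W{\mathfrak W}\def\eps{\varepsilon}\def\wt{\widetilde}
\def\le{\leqslant}\def\ge{\geqslant}
\def\dv{\operatorname{div}}\def\Re{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization of hyperbolic equations in a convex domain]
{Homogenization of hyperbolic equations\\ with periodic coefficients in a convex domain:\\ the sharp time scale}
\author{Claude}
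\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O\subset\R^d$, $d\ge2$, be a smooth bounded convex domain whose boundary has positive curvature. Let $\A_\eps$ be a selfadjoint strongly elliptic second order system in $\O$ with the Dirichlet condition and with smooth periodic coefficients depending on $x/\eps$. We approximate $\cos(\tau\A_\eps^{1/2})$ and $\A_\eps^{-1/2}\sin(\tau\A_\eps^{1/2})$, with operator error estimates, for times up to and slightly beyond $\eps^{-(d+1)/2}$. For $|\tau|\ll\eps^{-(d+1)/2}$, the waves are described by an effective generator that is polynomial in $\eps$ and independent of the position of the lattice. At times of order $\eps^{-(d+1)/2}$, an explicit term, almost periodic in $1/\eps$, must be added. It comes from the boundary points with rational normals. For a generic acoustic medium, no model that ignores the position of the lattice is valid on this scale. We also obtain expansions of the resolvent and of the Dirichlet eigenvalues through the order $\eps^{(d+1)/2}$.
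\end{abstract}

\maketitle

\section*{Introduction}

The subject of the paper is homogenization of periodic differential operators (DOs); for the background, see \cite{BeLP,BaPa}. We ask for how long a wave in a bounded piece of a periodic composite can be described by an effective model, and what happens when this time runs out.

\subsection{The class of operators}
Let $\O\subset\R^d$, $d\ge2$, be a bounded domain. In $L_2(\O;\C^n)$, consider the operator
\[
\A_\eps=b(D)^*g(x/\eps)b(D),\qquad 0<\eps\le1,
\]
with the Dirichlet condition. As in \cite{BSu1}, $D=-i\nabla$, the symbol $b(\xi)=\sum_j b_j\xi_j$ is an $(m\times n)$-matrix of rank $n$ for $0\ne\xi\in\R^d$, and the Hermitian matrix $g$ is bounded, uniformly positive definite, and periodic with respect to a lattice $\Gamma$. The class contains the acoustics operator $-\dv g(x/\eps)\nabla$ and the elasticity operator. By $\A^0=b(D)^*g^0b(D)$ we denote the usual effective operator with the Dirichlet condition. We put $\HH^s=\operatorname{Dom}(\A^0)^{s/2}$. If $\partial\O\in C^{1,1}$, then $\HH^1=H^1_0$ and $\HH^2=H^2\cap H^1_0$.

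\subsection{Hyperbolic problems in $\R^d$}
For the same DOs in the whole space, Birman and Suslina \cite{BSu2} proved that
\begin{equation}\label{0.1}
\|\cos(\tau\A_\eps^{1/2})-\cos(\tau(\A^0)^{1/2})\|_{H^2\to L_2}\le C(1+|\tau|)\eps,
\end{equation}
and Meshkova \cite{M1} treated the operator sine. Dorodnyi and Suslina \cite{DSu} showed that \eqref{0.1} is sharp in general. For real scalar equations, among others, they improved it to
\begin{equation}\label{0.2}
\|\cos(\tau\A_\eps^{1/2})-\cos(\tau(\A^0)^{1/2})\|_{H^{3/2}\to L_2}\le C(1+|\tau|)^{1/2}\eps,
\end{equation}
and showed that \eqref{0.2} is sharp in turn. In that case $\A^0$ serves for $|\tau|\ll\eps^{-2}$. After that, dispersion appears \cite{SaSy,DLS}. Effective models of higher order reach times $\eps^{-N}$ for every $N$; see \cite{BG,ALR,DGR}. None of these models changes when $g$ is translated.

\subsection{Problems in a bounded domain}
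Sharp estimates for the resolvent of $\A_\eps$ were obtained by Suslina \cite{Su1,Su2}. Meshkova \cite{M2} estimated the difference of the cosines by $C(1+|\tau|^5)\eps$ in the $(\HH^4\to L_2)$-norm. Boundary observability of such waves is studied in \cite{LS,GWW,HZ}.

Since the spectrum is discrete, a description of the waves at time $\tau$ requires the eigenvalues with error $o(1/\tau)$. Here the boundary layer is the obstacle. In a polygon with rational slopes, already the term of order $\eps$ depends on the way the boundary cuts the cells \cite{SV,MV}. In a curved domain the layer is quasiperiodic, and small divisors occur. For strictly convex domains, the leading boundary layer was homogenized by G\'erard-Varet and Masmoudi \cite{GM}; better rates were found in \cite{AKMP,ShZ}. This gives the first correction to the eigenvalues (Prange \cite{Pr}), with remainder $O(\eps^{3/2-\delta})$ for $d\ge3$ and any $\delta>0$ (Zhuge \cite{Zh}). We are not aware of earlier results that identify any further term in a curved domain, or that reach the dispersive scale $\eps^{-2}$ there.

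\subsection{Main results}
Suppose that $g$ and $\partial\O$ are smooth, and that $\O$ is convex with positive Gaussian curvature. Throughout the paper,
\[
q=(d+1)/2 .
\]
We construct a selfadjoint operator
\[
\B_\eps=(\A^0)^{1/2}+\sum_{1\le j\le q}\eps^jB_j+\eps^qF(1/\eps)
\]
such that, for some $\kappa>0$ and $s>0$,
\begin{equation}\label{0.3}
\|\cos(\tau\A_\eps^{1/2})-\cos(\tau\B_\eps)\|_{\HH^s\to L_2}\le C(\eps+|\tau|\eps^{q+\kappa}),\qquad\tau\in\R
\end{equation}
(Theorem \ref{main}). The operators $B_j$ are independent of $\eps$ and do not change when $g$ is translated. The function $F$ is almost periodic. It is given by an explicit series over the points of $\partial\O$ at which the normal is parallel to a vector of the dual lattice. Series of the same kind occur in the problem of counting lattice points in a convex body. Behind \eqref{0.3} is an expansion of the resolvent (Theorem \ref{res}). It also gives, for every simple eigenvalue $\lambda$ of $\A^0$,
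\[
\lambda_\eps=\lambda+\sum_{1\le j\le q}\eps^j\lambda^{(j)}+\eps^q\,\mathfrak s_{1/\eps}[\psi,\psi]+O(\eps^{q+\kappa}).
\]
Here $\psi$ is the normalized eigenfunction and $\mathfrak s_R$ is the form \eqref{sform}.

The time scale $\eps^{-q}$ is sharp (Theorem \ref{sharp2}). Waves in two samples of one material, cut with different offsets, agree for $|\tau|\ll\eps^{-q}$. For a generic acoustic material and a suitable offset, they differ by a quantity of order one at times of order $\eps^{-q}$, along a sequence $\eps\to0$. Thus, in contrast to $\R^d$, models that are blind to the offset have a limited lifetime. For $d=2$ it ends before dispersion is seen. For $d=3$ it ends at the dispersive scale, and \eqref{0.3} describes both effects.

For comparison, we prove the analog of \eqref{0.1} in any $C^{1,1}$-domain for bounded measurable $g$ (Theorem \ref{princ}). We also show that the factor $(1+|\tau|)^{1/2}$ in \eqref{0.2} is lost in the presence of a boundary (Theorem \ref{sharp1}).

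The exponents $s$ and $\kappa$ in \eqref{0.3} are not optimized, and the Neumann problem is not considered.

\subsection{Method}
Following \cite{GM}, we lift the boundary layer to the product of the torus and a half-line. The tangential regularity and the Saint-Venant argument for this degenerate problem are also taken from \cite{GM}. We do not approximate the boundary by flat pieces. Instead, we stop the layer at a depth of $L$ periods. The truncated layer is smooth in the normal vector, each derivative costing a factor $L$. So the two-scale expansion can be continued to any order in the parameter $\eps L^2$, and we take $L$ slightly less than $\eps^{-1/2}$.

The error of truncation is negligible outside caps of radius about $1/L$ around the rational normals. Hardy's inequality gives an additional gain $L^{-\alpha}$ on the caps. This error enters the matrix elements of the resolvent quadratically, and its square is $o(\eps^q)$. The term of order $\eps^q$ is then found by the stationary phase method, as in \cite{Hl,He}. The coefficients of the expansion depend on $L$. Their convergence is obtained by comparing two values of $L$ at the same $\eps$.

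\subsection{Plan of the paper}
Chapter 1 (\S1) shows how to pass from resolvents to the operator exponential. In Chapter 2 we study the truncated layer (\S2) and oscillatory integrals (\S3), construct an approximate solution (\S4), and expand the resolvent (\S5). Chapter 3 contains the results for hyperbolic equations (\S6) and the proof of their sharpness (\S7).

\subsection{Notation}
We write $\ip\cdot\cdot$ for the inner product of vectors or matrices, and $(\cdot,\cdot)$ for the inner product in a Hilbert space. The gradient of a $\C^n$-valued function is an $(n\times d)$-matrix, and $p\otimes\nu$ is the matrix with columns $\nu_jp$. The torus $\T=\R^d/\Gamma$ carries the normalized measure, and $\wt\Gamma$ is the dual lattice. For a function $e$ on $\T$, we denote its mean value by $\overline e$ and put $e_k=\int_\T e^{-i\ip ky}e(y)\,dy$, $k\in\wt\Gamma$. The conjugate of $z\in\C$ is $z^*$. For a matrix $X$ we put $\Re X=(X+X^*)/2$. We fix a smooth real function $\theta$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The constants $C$, $c$ and the exponent $K$ may change from line to line.

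\section*{Chapter 1. Abstract operator-theoretic scheme}

\section{From the resolvent to the operator exponential}

\subsection{Approximation in the principal order}
Let $A_0$ and $A_\eps$, $0<\eps\le1$, be selfadjoint operators in a Hilbert space.

\begin{condition}\label{c1}
We have $A_0\ge c>0$, $A_\eps\ge c$, and
\[
\|(A_\eps+\lambda)^{-1}-(A_0+\lambda)^{-1}\|\le C\eps(1+\lambda)^{-1/2},\qquad\lambda\ge0.
\]
\end{condition}

The idea of deducing hyperbolic estimates from resolvent estimates was used in \cite{M2}. The following version loses nothing in comparison with \eqref{0.1}.

\begin{theorem}\label{abs1}
Under Condition {\rm\ref{c1}}, let $f(\lambda)=\lambda^{-r/2}e^{-i\tau\sqrt\lambda}$, where $r=0$ or $r=1$. Then
\[
\|(f(A_\eps)-f(A_0))A_0^{-1+r/2}\|\le C(1+|\tau|)\eps .
\]
\end{theorem}

\begin{proof}
By Peller's theorem \cite{Pe}, the operator Lipschitz seminorm of a function $\phi$ on $\R$ is dominated by its norm in the Besov class $\dot B^1_{\infty,1}$, and hence by $\|\phi\|_\infty^{1/2}\|\phi''\|_\infty^{1/2}$. We apply this to the operators $4^j(A_\eps+4^j)^{-1}$ and $4^j(A_0+4^j)^{-1}$, which differ by $O(2^j\eps)$. If $\phi$ is supported in $[4^{j-1},4^{j+2}]$ and $|\phi^{(i)}|\le M(4^{-j}\omega)^i$ for $i=0,1,2$, where $\omega\ge1$, we get
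\begin{equation}\label{ol}
\|\phi(A_\eps)-\phi(A_0)\|\le CM\omega\,2^j\eps .
\end{equation}
Write $u=\sum_{j\ge j_0}u_j$, where $u_j$ is the spectral component of $u$ for $A_0$ and the interval $[4^j,4^{j+1})$. Let $\chi\in C_0^\infty(1/4,16)$ be real and equal to $1$ on $[1,4]$. Put $\chi_j(\lambda)=\chi(4^{-j}\lambda)$ and $Y_j=\chi_j(A_\eps)$. Then
\[
(f(A_\eps)-f(A_0))u_j=Y_j\bigl((f\chi_j)(A_\eps)-(f\chi_j)(A_0)\bigr)u_j+f(A_\eps)(I-Y_j^2)u_j-(I-Y_j)f(A_0)u_j .
\]
By \eqref{ol}, the first term is $Y_j$ applied to a vector of norm at most $C(1+|\tau|)\eps2^{(2-r)j}\|u_j\|$. Since $\sum Y_j^2\le C$, the sum of these terms obeys the required bound. Next, \eqref{ol} and Condition \ref{c1} with $\lambda=0$ give
\[
\|(I-Y_j^2)u_j\|\le C2^j\eps\|u_j\|,\qquad\|A_\eps^{-1}(I-Y_j^2)u_j\|\le C\eps\|u_j\| .
\]
By interpolation, the second term is $O(\eps2^{(1-r/2)j}\|u_j\|)$. By \eqref{ol}, so is the third. These terms are summed by the Cauchy inequality.
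\end{proof}

\subsection{Approximation for long times}
For $\Lambda\ge1$, let $\mathcal Z_\Lambda$ be the set of $z\in\C$ with $|z|\le\Lambda$ and $\operatorname{dist}(z,\operatorname{spec}A_0)\ge\Lambda^{-1}$. On this set $\|(I-zA_0^{-1})^{-1}\|\le2\Lambda^2$. By the Neumann series, for $z\in\mathcal Z_\Lambda$ and $\eps\le c\Lambda^{-3}$ we have
\begin{equation}\label{neu}
\|A_\eps(A_\eps-z)^{-1}\|\le4\Lambda^2,\qquad\|(A_\eps-z)^{-1}-(A_0-z)^{-1}\|\le C\Lambda^4\eps .
\end{equation}

Suppose that $A_0$ has discrete spectrum, with at most $C\lambda^{d/2}$ eigenvalues below $\lambda$. Choose $a_0\in(0,1)$ below the spectrum. For $l\ge1$, choose $a_l\in(l,l+1)$ at a distance at least $cl^{-d/2}$ from the spectrum. Let $P_l$ be the spectral projection of $A_0$ for $(a_{l-1},a_l)$, and let $\mathcal C_l$ be the circle with this diameter. Then $\mathcal C_l\subset\mathcal Z_\Lambda$ with $\Lambda=Cl^{d/2}$. Put $R_l(z)=(A_0-z)^{-1}P_l$.

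\begin{condition}\label{c2}
There are numbers $\kappa\in(0,1/2)$ and $K$ such that, for $z\in\mathcal C_l$ and $\eps\le cl^{-K}$,
\[
P_l(A_\eps-z)^{-1}P_l=R_l(z)+\sum_{1\le j\le q}\eps^jT_{l,j}(z)-\eps^qR_l(z)S_l(1/\eps)R_l(z)+O(l^K\eps^{q+\kappa}).
\]
The operators $T_{l,j}(z)$ and $S_l(R)=S_l(R)^*$ act in $\operatorname{Ran}P_l$ and have norms $O(l^K)$, and $T_{l,j}$ is continuous in $z$.
\end{condition}

An operator commuting with all $P_l$ will be called a \emph{block operator}. Sums of block operators are formed blockwise, so that selfadjoint blocks give a selfadjoint operator. Define the block operator $F(R)$ by
\begin{equation}\label{F}
(F(R)\psi,\psi')=\frac{(S_l(R)\psi,\psi')}{\sqrt\lambda+\sqrt{\lambda'}},\qquad\psi,\psi'\in\operatorname{Ran}P_l,\quad A_0\psi=\lambda\psi,\quad A_0\psi'=\lambda'\psi' .
\end{equation}

\begin{theorem}\label{abs2}
Under Conditions {\rm\ref{c1}} and {\rm\ref{c2}}, there are a number $s$ and selfadjoint block operators $B_j$, determined by $A_0$ and the $T_{l,j}$, with the following property. If
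\[
B_\eps^\circ=A_0^{1/2}+\sum_{1\le j\le q}\eps^jB_j,\qquad B_\eps=B_\eps^\circ+\eps^qF(1/\eps),
\]
then
\[
\|(e^{-i\tau A_\eps^{1/2}}-e^{-i\tau B_\eps})A_0^{-s/2}\|\le C(\eps+|\tau|\eps^{q+\kappa}).
\]
The same estimate with $\kappa=0$ holds for $B_\eps^\circ$.
\end{theorem}

\begin{proof}
Put $P=P_l$. Assume first that $\eps\le cl^{-K}$, with $K$ large. The constants in the $O$-terms below are bounded by powers of $l$. Let $\Pi$ be the spectral projection of $A_\eps$ for $(a_{l-1},a_l)$. By \eqref{neu}, $\Pi=P+O(\eps)$. Put $X_0=P\Pi P$ and $X_1=PA_\eps^{1/2}\Pi P$. As in \cite{dC}, we use the unitary operator
\[
U=\Pi X_0^{-1/2}:\operatorname{Ran}P\to\operatorname{Ran}\Pi .
\]
We have $U=P+O(\eps)$ and $A_\eps^{1/2}U=UH$, where $H=X_0^{-1/2}X_1X_0^{-1/2}$ is selfadjoint.

Multiply the expansion in Condition \ref{c2} by $-\phi(z)/(2\pi i)$ and integrate over $\mathcal C_l$. This multiplies the matrix elements of $S_l$ by the divided differences of $\phi$. For $\phi=1$ and $\phi=\sqrt z$ we obtain, up to $O(\eps^{q+\kappa})$,
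\[
X_0=P+\sum_{1\le j\le q}\eps^jX_{0,j},\qquad X_1=A_0^{1/2}P+\sum_{1\le j\le q}\eps^jX_{1,j}+\eps^qF(1/\eps)P .
\]
There are no integers in $(q,q+\kappa]$. Hence, expanding $X_0^{-1/2}$, we get $H=B_\eps P+O(\eps^{q+\kappa})$ with some blocks $B_jP$. These may be replaced by their Hermitian parts. By Duhamel's formula,
\[
\|(e^{-i\tau A_\eps^{1/2}}-e^{-i\tau B_\eps})P_l\|\le Cl^K(\eps+|\tau|\eps^{q+\kappa}).
\]
For $\eps>cl^{-K}$ this is trivial. It remains to take $s=2K+4$ and to sum over $l$. The last assertion follows because $\|F(R)P_l\|\le Cl^K$.
\end{proof}

\subsection{A lemma on polynomials}
The following argument is of Campanato's type.

\begin{lemma}\label{poly}
Let $\sigma>0$ be a noninteger, let $0<\eps_0\le1$, and put $\eps_i=2^{-i}\eps_0$. Suppose that $|\phi|\le M$ on $(0,\eps_0]$. Suppose also that $|\phi-p_i|\le M\eps_i^\sigma$ on $[\eps_i/4,\eps_i]$ for all $i\ge0$, where $p_i(\eps)=\sum_{j\le N}p_{ij}\eps^j$. Then the limits $r_j=\lim_ip_{ij}$ exist for $j<\sigma$, and
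\[
\sum_{j<\sigma}|r_j|+\eps^{-\sigma}\Bigl|\phi(\eps)-\sum_{j<\sigma}r_j\eps^j\Bigr|\le C(N,\sigma)M\eps_0^{-N},\qquad0<\eps\le\eps_0 .
\]
\end{lemma}

\begin{proof}
All norms on polynomials of degree at most $N$ are equivalent. Therefore, $|p_{0j}|\le CM\eps_0^{-N}$. Comparing $p_i$ and $p_{i+1}$ on $[\eps_i/4,\eps_i/2]$, we get $|p_{ij}-p_{i+1,j}|\le CM\eps_i^{\sigma-j}$. Summation gives $|p_{ij}-r_j|\le CM\eps_i^{\sigma-j}$ for $j<\sigma$, and $|p_{ij}|\le CM\eps_0^{-N}\eps_i^{\sigma-j}$ for $j>\sigma$. The claim follows.
\end{proof}

\section*{Chapter 2. Periodic differential operators in a convex domain}

\section{The truncated boundary layer. The effective characteristics of the boundary}

\subsection{Assumptions. The cell problem}
Throughout the chapter we impose the following condition.

\begin{condition}\label{c3}
The matrix $g$ and the boundary $\partial\O$ are of class $C^\infty$. The domain $\O$ is convex, and the Gaussian curvature $\mathcal K$ of $\partial\O$ is positive everywhere.
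\end{condition}

The function $\rho(x)=\operatorname{dist}(x,\partial\O)$ is smooth in a closed collar $\mathcal U=\{\rho\le\rho_0\}$. The vector $\nu(x)=\nabla\rho(x)$ is the \emph{inner} normal at the nearest boundary point. The map $\nu:\partial\O\to\mathbb S^{d-1}$ is a diffeomorphism.

We write $\A_\eps=-\dv a(x/\eps)\nabla$, where the Hermitian operator $a(y)\ge0$ in $\C^{n\times d}$ has blocks $b_i^*g(y)b_j$. For $\zeta\in\C^{n\times d}$, let $\Phi\zeta$ be the periodic solution, with zero mean, of the equation $\dv a(\zeta+\nabla\Phi\zeta)=0$. Put $\wt a\zeta=a(\zeta+\nabla\Phi\zeta)$, and let $a^0$ be the mean value of $\wt a$. Then $\A^0=-\dv a^0\nabla$.

\subsection{The problem in a cylinder}
Let $L\ge2$ and $\nu\in\mathbb S^{d-1}$. For functions on $\T\times(0,L)$, put
\[
\nabla_\nu V=\nabla_yV+\partial_tV\otimes\nu .
\]
Then $(\nabla_\nu V)\nu$ is the derivative along the lines $t\mapsto(y+t\nu,t)$. Let $\W_L$ be the space of all $W\in L_2$ such that $\nabla_\nu W\in L_2$, $W|_{t=0}=0$, and $W|_{t=L}$ is constant. We have
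\begin{equation}\label{hardy}
\|t^{-1}W\|\le2\|\nabla_\nu W\|,\qquad(a\nabla_\nu W,\nabla_\nu W)\ge c\|\nabla_\nu W\|^2,\qquad W\in\W_L .
\end{equation}
The first estimate is Hardy's inequality along these lines. For the second, extend $W$ by constants to $t\in\R$. The Fourier transform of $\nabla_\nu W$ at $(k,\omega)$ has the form $p\otimes(k+\omega\nu)$, so the rank condition on $b$ applies. Since $a$ is Hermitian, \eqref{hardy} gives
\begin{equation}\label{cacc}
\Re\,(a\nabla_\nu Z,\nabla_\nu(\eta^2Z))\ge c\|\nabla_\nu(\eta Z)\|^2-C\|\eta'Z\|^2
\end{equation}
whenever $\eta=\eta(t)$ is a real Lipschitz function and $\eta Z\in\W_L$.

Given smooth functions $\varphi(y)$, $F_0(y,t)$, $F_1(y,t)$, we look for a function $V$ and a constant $\xi\in\C^n$ such that
\begin{equation}\label{P}
V|_{t=0}=\varphi+\xi,\qquad V|_{t=L}=0,\qquad(a\nabla_\nu V+F_1,\nabla_\nu W)=(F_0,W),\quad W\in\W_L .
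\end{equation}
Put $\|F\|_\alpha=\|(1+t)^\alpha F\|_{L_2(\T\times(0,L))}$.

\begin{lemma}\label{l1}
Problem \eqref{P} is uniquely solvable. There are $\alpha\in(0,1/4]$ and $C$, independent of $L$ and $\nu$, such that
\[
\|\nabla_\nu V\|_\alpha+\|(1+t)^{-1}(V-\xi)\|_\alpha+L^{-1}\|V\|_\alpha+L^{-1/2}|\xi|\le C\bigl(\|\varphi\|_{H^1}+\|F_1\|_\alpha+L\|F_0\|_\alpha\bigr).
\]
\end{lemma}

\begin{proof}
Write $V=\theta(t)\varphi+Z+\xi$, where $Z\in\W_L$ and $\xi=-Z|_{t=L}$. Then $Z$ must satisfy the identity in \eqref{P} with $F_1$ replaced by $\wt F_1=F_1+a\nabla_\nu(\theta\varphi)$. By \eqref{hardy}, this determines $Z$.

Take $W=\eta^2Z$ with $\eta=(1+t)^\alpha$. By \eqref{hardy},
\[
\|\eta'Z\|\le2\alpha\|\nabla_\nu(\eta Z)\|,\qquad\|\eta Z\|\le2L\|\nabla_\nu(\eta Z)\| .
\]
For small $\alpha$, inequality \eqref{cacc} now gives $\|\nabla_\nu(\eta Z)\|\le C(\|\wt F_1\|_\alpha+L\|F_0\|_\alpha)$. Together with \eqref{hardy}, this bounds the first two terms. The other two are estimated by integrating $(\nabla_\nu V)\nu$ along the lines, starting from $t=L$.
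\end{proof}

From now on, $\alpha$ is fixed.

\subsection{Dependence on the slow variable}
Let the data of \eqref{P} depend on $x\in\mathcal U$, and let $\nu=\nu(x)$. For a function $F(x,y,t)$ we write $F=O_L(M)$ if
\[
\sup_x\|\partial_x^\beta\partial_y^\gamma F(x,\cdot)\|_\alpha\le C_{\beta\gamma}ML^{|\beta|}\quad\text{for all }\beta,\gamma,
\]
with constants independent of $L$. For functions of $(x,y)$, or of $x$ alone, the same notation is used with the uniform norm. In that case $x$ may also range over $\O$ or $\partial\O$.

\begin{lemma}\label{l2}
If $\varphi,F_1=O_L(M)$ and $F_0=O_L(M/L)$, then $V$ is smooth, and
\[
\nabla_\nu V=O_L(M),\qquad V=O_L(ML),\qquad\xi=O_L(ML^{1/2}).
\]
\end{lemma}

\begin{proof}
It suffices to use test functions smooth in $y$. They are dense in $\W_L$, and their class does not depend on $\nu$. The differentiations below are justified by difference quotients and Lemma \ref{l1}.

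A derivative $\partial_yV$ solves \eqref{P} with the data $\partial_y\varphi$, $\partial_yF_0$, $\partial_yF_1+(\partial_ya)\nabla_\nu V$. By induction we obtain the bounds with $\beta=0$.

Let a dot denote $\partial/\partial x_i$, and put $G=a\nabla_\nu V+F_1$. Differentiation of the identity in \eqref{P} produces the additional term $(G\dot\nu,\partial_tW)$. We substitute
\begin{equation}\label{dt}
\partial_tW=(\nabla_\nu W)\nu-(\nabla_yW)\nu
\end{equation}
and integrate by parts in $y$. It follows that $(\dot V,\dot\xi)$ solves \eqref{P} with $\varphi$, $F_0$, $F_1$ replaced by
\[
\dot\varphi,\qquad\dot F_0-\ip\nu{\nabla_y}G\dot\nu,\qquad\dot F_1+a(\partial_tV\otimes\dot\nu)+G\dot\nu\otimes\nu .
\]
By \eqref{dt} applied to $V$, the function $\partial_tV$ obeys the same bounds as $V$. So the new data obey the assumed bounds with $ML$ in place of $M$, for as many $x$-derivatives as have already been estimated for $V$. Also, the derivative of $\nabla_\nu V$ is $\nabla_\nu\dot V+\partial_tV\otimes\dot\nu$. Induction on $|\beta|$ completes the estimates. Smoothness in $t$ follows from the equation, because the coefficient $b(\nu)^*gb(\nu)$ of $\partial_t^2V$ is invertible.
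\end{proof}

\subsection{Nonresonant directions}
Put $\delta=\alpha/d$. A point $x\in\mathcal U$ is called \emph{nonresonant} if
\[
|k-\ip k{\nu(x)}\nu(x)|\ge L^{\delta-1}\quad\text{for all }k\in\wt\Gamma,\ 0<|k|\le L^\delta .
\]
The area of the resonant part of $\partial\O$ is at most
\begin{equation}\label{caps}
C\sum_{0<|k|\le L^\delta}(L^{\delta-1}/|k|)^{d-1}\le CL^{1-d+\alpha}.
\end{equation}
We call $F$ \emph{negligible} if, for all $\beta,\gamma,N$ and all $\varsigma>0$,
\[
\|\partial_x^\beta\partial_y^\gamma F(x,\cdot)\|_{L_2(t>\varsigma L)}=O(L^{-N})\quad\text{uniformly over nonresonant }x .
\]

\begin{lemma}\label{l3}
In Lemma {\rm\ref{l2}}, let $M$ be a power of $L$, and let $F_0$ and $F_1$ be negligible. Then $V$ and $\nabla_\nu V$ are negligible.
\end{lemma}

\begin{proof}
Let $x$ be nonresonant, and put $\ell=L^{1-\delta}$. On vectors orthogonal to $\nu$, the matrices $\nabla_\nu V$ and $\nabla_yV$ coincide. Splitting the Fourier series at $|k|=L^\delta$, for every $t$ we get
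\[
\|V-\overline V\|_{L_2(\T)}\le\ell\,\|\nabla_\nu V\|_{L_2(\T)}+CL^{-\delta N}\|V\|_{H^N(\T)} .
\]
Moreover, $\partial_t\overline V$ is the mean value of $(\nabla_\nu V)\nu$. Let $T\ge\varsigma L/2$ and $Z=V-\overline V(T)$. In the slab $T<t<T+\ell$ we then have $\|Z\|\le2\ell\|\nabla_\nu V\|+O(L^{-\infty})$.

Let $\eta$ be $0$ for $t<T$, equal to $1$ for $t>T+\ell$, and linear in between. Then $\eta^2Z\in\W_L$. Put $I(T)=\|\nabla_\nu V\|^2_{L_2(t>T)}$. From \eqref{P} and \eqref{cacc},
\[
I(T+\ell)\le C\bigl(I(T)-I(T+\ell)\bigr)+O(L^{-\infty}).
\]
So each step of length $\ell$ multiplies $I$ by at most $C/(C+1)$, up to $O(L^{-\infty})$. After about $\varsigma L^\delta/2$ steps we get $I(\varsigma L)=O(L^{-\infty})$. The bound for $V$ follows from $V|_{t=L}=0$. The derivatives solve the problems listed in the proof of Lemma \ref{l2}. They are treated by the same induction, first in $y$ and then in $x$.
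\end{proof}

\subsection{The effective characteristics of the boundary}
For $p\in\C^n$ and $\nu\in\mathbb S^{d-1}$, put $X_p=\Phi(p\otimes\nu)$ and $\sigma_p=\wt a(p\otimes\nu)$. Let $V_p$ minimize $(a\nabla_\nu V,\nabla_\nu V)$ among the functions on $\T\times(0,\infty)$ with $\nabla_\nu V\in L_2$ and $V|_{t=0}=-X_p$. Define the $(n\times n)$-matrix $E(\nu,y)$ by
\begin{equation}\label{E}
\ip{E(\nu,y)p}{p'}=\ip{X_p(y)}{\sigma_{p'}(y)\nu}+\int_0^\infty\ip{a\nabla_\nu V_p}{\nabla_\nu V_{p'}}(y+t\nu,t)\,dt .
\end{equation}
Let $(V_p^L,\xi^L)$ solve \eqref{P} with $\varphi=-X_p$, $F_0=0$, $F_1=0$. We extend $V_p^L$ by zero for $t>L$. Let $E^L$ be given by \eqref{E} with $V^L$ in place of $V$.

\begin{lemma}\label{l4}
$1^\circ$. The Fourier coefficients $E_k(\nu)$ decrease faster than any power of $|k|$, and $\sum_k|E_k^L(\nu)-E_k(\nu)|\le CL^{-\alpha/2}$. Both statements are uniform in $\nu$.

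\noindent$2^\circ$. If $k\ne0$ is parallel to $\nu$, then $E_{-k}(\nu)=E_k(\nu)^*$.
\end{lemma}

\begin{proof}
Put $Z^L=V_p^L-\xi^L$, and let $L'>L$. The difference $Z^{L'}-Z^L$ is orthogonal to $\W_L$ in the energy form. Hence its energy is at most that of $(1-\theta(t/L))Z^{L'}$. By \eqref{hardy} and Lemma \ref{l1},
\[
\|\nabla_\nu(Z^{L'}-Z^L)\|\le CL^{-\alpha}|p| .
\]
By Hardy's inequality, $\bigcup_L\W_L$ is dense among the functions of finite energy vanishing at $t=0$. So the limit of $Z^L$ is $V_p$, and $|E^L_k-E_k|\le CL^{-\alpha}$. By Lemma \ref{l2}, $|E_k^L|\le C_N(1+|k|)^{-N}$. This proves $1^\circ$.

The integral in \eqref{E} is a Hermitian form. Let $k=\varrho\nu$. Testing the equation $\dv\sigma_{p'}=0$ with $e^{-i\ip ky}(X_p+ip/\varrho)$, we find
\[
i\varrho\int_\T e^{-i\ip ky}\ip{X_p}{\sigma_{p'}\nu}\,dy=\int_\T e^{-i\ip ky}\ip{p\otimes\nu+\nabla X_p}{a(p'\otimes\nu+\nabla X_{p'})}\,dy .
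\]
On the right is a Fourier coefficient of a Hermitian form. This gives $2^\circ$.
\end{proof}

For $0\ne k\in\wt\Gamma$, let $x_k\in\partial\O$ be the point with $\nu(x_k)=k/|k|$. For $R\in\R$, we define the Hermitian form
\begin{equation}\label{sform}
\begin{gathered}
\mathfrak s_R[u,u']=2\sum_{0\ne k\in\wt\Gamma}\bigl\langle\Re\bigl(e^{iR\ip k{x_k}}N_k\bigr)\partial_\nu u(x_k),\partial_\nu u'(x_k)\bigr\rangle,\\
N_k=\Bigl(\frac{2\pi}{|k|}\Bigr)^{(d-1)/2}\frac{e^{i\pi(d-1)/4}}{\sqrt{\mathcal K(x_k)}}\,E_k(k/|k|).
\end{gathered}
\end{equation}
For smooth $u$ and $u'$ the series converges absolutely, so its sum is almost periodic in $R$.

\section{Oscillatory integrals}

Below, $\mu=\eps L^2\le1$. For a function $e(x,y)$ we put $e^\eps(x)=e(x,x/\eps)$.

\begin{lemma}\label{osc}
$1^\circ$. If $e=O_L(M)$ on $\partial\O\times\T$, then
\[
\int_{\partial\O}(e^\eps-\overline e)\,dS=\sum_{k\ne0}\sum_\pm\Bigl(\frac{2\pi\eps}{|k|}\Bigr)^{\frac{d-1}2}\frac{e^{\pm i(\ip k{x_k}/\eps+\pi(d-1)/4)}}{\sqrt{\mathcal K(x_k)}}\,e_{\pm k}(x_k)+O(M\mu\,\eps^{q-1}).
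\]
In particular, the integral is $O(M\eps^{q-1})$.

\noindent$2^\circ$. If a vector field $Q=O_L(M)$ on $\partial\O\times\T$ satisfies $\dv_yQ=O_L(\eps LM)$, then
\[
\int_{\partial\O}\ip{Q^\eps-\overline Q}\nu\,dS=O(ML\eps^q).
\]

\noindent$3^\circ$. If $e=O_L(M)$ on $\O\times\T$, then $\int_\O(e^\eps-\overline e)\,dx=O(M\eps^q)$.
\end{lemma}

\begin{proof}
The Fourier coefficients are $O_L(M|k|^{-N})$ for every $N$. So we may treat one harmonic at a time, and take $M=1$.

$1^\circ$. Put $\omega=|k|/\eps$. The phase $\ip kx$ has two critical points on $\partial\O$: a nondegenerate minimum at $x_k$ and a nondegenerate maximum at $x_{-k}$. Outside fixed neighborhoods of these points, integration by parts gives $O((L/\omega)^N)$. Near them, Morse coordinates lead to the integrals
\[
\int_{\R^{d-1}}e^{\pm i\omega|s|^2/2}h(s)\,ds,\qquad|\partial^\beta h|\le CL^{|\beta|}.
\]
For the part $\theta(L|s|)h$, we substitute $s=s'/L$ and apply the usual stationary phase formula with the parameter $\omega/L^2$. This gives the stated term, with the error $O(\omega^{-(d-1)/2}L^2/\omega)$. In the remaining part, every integration by parts gains a factor $L/(\omega|s|)$. So this part is $O(L^{1-d}(L^2/\omega)^N)$, which is within the same error.

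$2^\circ$. We use the identity
\[
|k|^2\ip{Q_k}\nu=\ip{Q_k}k\ip k\nu+\sum_{i,j}Q_{k,i}\,k_j(\nu_ik_j-\nu_jk_i).
\]
The first term is $O_L(\eps L)$. The operator $\nu_i\partial_j-\nu_j\partial_i$ is tangential, and its values have zero integral over $\partial\O$. It multiplies $e^{i\ip kx/\eps}$ by $i\eps^{-1}(\nu_ik_j-\nu_jk_i)$. After one integration by parts, the other terms also have amplitudes $O_L(\eps L)$. Now apply $1^\circ$.

$3^\circ$. We may assume that $\overline e=0$. Put $H=\nabla_y\Delta_y^{-1}e$. Then $e^\eps=\eps\dv(H^\eps)-\eps(\dv_xH)^\eps$. By $1^\circ$, the first term contributes $O(\eps^q)$. The second has the original form, with an extra factor $\eps L\le\eps^{1/2}$. We repeat this step $d+1$ times and estimate the last integral trivially.
\end{proof}

Let $L\ge1/\rho_0$. For a function $F(x,y,t)$ and $x'\in\partial\O$, put
\[
F^\flat(x',y,t;\eps)=F(x'+\eps t\nu,\,y+t\nu,\,t),\qquad\nu=\nu(x').
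\]
At the point $x=x'+\eps t\nu$ we have $F(x,x/\eps,\rho(x)/\eps)=F^\flat(x',x'/\eps,t;\eps)$. If $F=O_L(M)$, then
\begin{equation}\label{flat}
\int_0^L(1+t)^{2\alpha}\sup_y|\partial_{x'}^\beta\partial_y^\gamma\partial_\eps^iF^\flat|^2\,dt\le C\bigl(ML^{|\beta|+2i}\bigr)^2,\qquad0\le\eps\le L^{-2}.
\end{equation}
Indeed, by the chain rule, $\partial_{x'}$ costs a factor $L$ and $\partial_\eps$ costs $tL\le L^2$. The supremum over $y$ is handled by the Sobolev embedding. The shift of the first argument is handled by the bound $|F(x'+\eps t\nu)|\le|F(x')|+\int_0^{\eps L}|\nabla_xF(x'+s\nu)|\,ds$ and Minkowski's inequality. The vector $\nu$ is constant along the normals. Therefore, if $F$ is negligible and $x'$ is nonresonant, the same argument shows that the integral over $(L/2,L)$ is $O(L^{-\infty})$.

\section{The approximate solution}

\subsection{The parameters}
Put $\kappa=\alpha/(d+3)$, and fix an integer $J\ge(d+2)/\kappa$. Let $z\in\mathcal Z_\Lambda$, where $A_0=\A^0$, and let $f$ be smooth up to the boundary. Let $\eps_*\le c\Lambda^{-3}$. We take
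\begin{equation}\label{par}
L=\eps_*^{-(1-\kappa)/2},\qquad\eps_*/4\le\eps\le\eps_* .
\end{equation}
A direct check shows that
\begin{equation}\label{exps}
\mu+L^{-\alpha/2}\le C\eps^\kappa,\qquad\eps^{-1}\mu^J\le C\eps^{d+1},\qquad\eps L^{1-d-\alpha}\le C\eps^{q+\kappa}.
\end{equation}
In \S\S4 and 5, constants may depend on $\Lambda$ and on the right-hand sides. The argument has finitely many steps and uses finitely many derivatives, and each step costs a power of $\Lambda$. Hence all constants are at most $C\Lambda^K$ if the right-hand sides have norm at most $1$ in $C^K$, for a fixed $K$.

\subsection{The recursion}
We construct functions $U_j(x,y)=u_j(x)+\wt U_j(x,y)$, where $\wt U_j$ has zero mean and $\wt U_0=0$, and functions $V_j(x,y,t)$, where $V_0=0$. Terms with negative indices are zero. The functions depend on $L$, but not on $\eps$.

In the interior we use the classical equations \cite{BeLP,BaPa}:
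\begin{equation}\label{int}
-\dv_yQ_j=\dv_xQ_{j-1}+zU_{j-1}+\delta_{j1}f,\qquad Q_j=a(\nabla_yU_{j+1}+\nabla_xU_j),\quad j\ge0 .
\end{equation}
The part of \eqref{int} with zero mean determines $\wt U_{j+1}$. In particular, $\wt U_1=\Phi\nabla u_0$ and $Q_0=\wt a\nabla u_0$. By induction, $\wt U_{j+1}-\Phi\nabla u_j$ and $Q_j-\wt a\nabla u_j$ are linear combinations of the derivatives
\begin{equation}\label{ders}
\partial^\beta u_i,\qquad i<j,\quad1\le|\beta|\le j+1-i .
\end{equation}
The coefficients are smooth functions on $\T$, polynomial in $z$. Put $h_j=\overline{Q_j}-a^0\nabla u_j$. The mean value of equation \eqref{int} with the index $j+1$ is
\begin{equation}\label{uj}
-\dv a^0\nabla u_j-zu_j=\delta_{j0}f+\dv h_j\quad\text{in }\O .
\end{equation}
For $j\ge1$, let $(V_j,\xi_j)$ solve \eqref{P} with
\[
\varphi=-\wt U_j,\qquad F_1=a\nabla_xV_{j-1},\qquad F_0=\dv_xG_{j-1}+zV_{j-2},
\]
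where $G_j=a(\nabla_\nu V_j+\nabla_xV_{j-1})$. We supplement \eqref{uj} with the conditions $u_0=0$ and $u_j=-\xi_j$, $j\ge1$, on $\partial\O$. Thus $u_0=(\A^0-z)^{-1}f$. Once $u_0,\dots,u_{j-1}$ are known, we find in turn $\wt U_j$, $(V_j,\xi_j)$, and $u_j$.

\begin{lemma}\label{bounds}
For $0\le j\le J$ we have $u_j,\nabla u_j,Q_j=O_L(L^{2j})$. For $1\le j\le J$,
\[
\wt U_j,\ \nabla_\nu V_j=O_L(L^{2j-2}),\qquad V_j=O_L(L^{2j-1}),\qquad\xi_j=O_L(L^{2j-3/2}),
\]
and the functions $V_j$, $\nabla_\nu V_j$ are negligible.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Suppose that the claim holds for smaller indices. By \eqref{ders}, $\wt U_j=O_L(L^{2j-2})$ and $h_j=O_L(L^{2j-1})$. The data for $V_j$ satisfy the assumptions of Lemmas \ref{l2} and \ref{l3} with $M=L^{2j-2}$. This gives the assertions about $V_j$ and $\xi_j$. By the Schauder estimates for \eqref{uj}, for every $i\ge0$,
\[
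\|u_j\|_{C^{i+1,1/2}}\le C\bigl(\|h_j\|_{C^{i,1/2}}+\|\xi_j\|_{C^{i+1,1/2}}\bigr)\le CL^{2j+i}.
\]
The bound for $Q_j$ follows from \eqref{ders}.
\end{proof}

\subsection{The residual}
Put
\[
U(x)=\sum_{j=0}^J\eps^jU_j(x,x/\eps),\qquad v(x)=\sum_{j=1}^J\eps^jV_j(x,x/\eps,\rho(x)/\eps),
\]
where $v$ is extended by zero for $\rho>\eps L$. By construction, $w=U+v\in H^1_0(\O)$. Denote
\[
\mathfrak a[u,\phi]=(a^\eps\nabla u,\nabla\phi)-z(u,\phi).
\]

\begin{lemma}\label{resid}
We have $-\dv a^\eps\nabla U-zU-f=O(\eps^{d+1})$ uniformly in $\O$. The functional $r(\phi)=\mathfrak a[w,\phi]-(f,\phi)$ on $H^1_0(\O)$ satisfies
\[
\|r\|_{H^{-1}}^2\le C\eps^{q+\kappa}.
\]
\end{lemma}

\begin{proof}
By \eqref{int}, only the terms with $\eps^{J-1}$ and $\eps^J$ survive in the first expression. By Lemma \ref{bounds}, they are $O(\eps^{-1}\mu^J)$.

On functions of $(x,x/\eps,\rho/\eps)$ the gradient acts as $\nabla_x+\eps^{-1}\nabla_\nu$. So, in the layer $\rho<\eps L$, the equations for $V_j$ give
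\[
-\dv a^\eps\nabla v-zv=-\eps^J\dv(a\nabla_xV_J)-\eps^{J-1}(\dv_xG_J+zV_{J-1}+\eps zV_J).
\]
On the right, the substitution $y=x/\eps$, $t=\rho/\eps$ is made before the first divergence is taken. By \eqref{flat}, this expression has norm $O(\eps^{-1}\mu^J)$ in $H^{-1}$ of the layer.

Let $\phi\in H^1_0(\O)$ and $\phi_1=\theta(\rho/(\eps L))\phi$. Then $\phi_1$ is an admissible test function in the layer, and $\|\phi_1\|_{H^1}\le C\|\phi\|_{H^1}$ by Hardy's inequality. The function $\phi-\phi_1$ vanishes for $\rho<\eps L/2$. Consequently,
\[
\|r\|_{H^{-1}}\le C\eps^{d+1}+C\|v\|_{H^1(\eps L/2<\rho<\eps L)} .
\]
The functions $v$ and $\nabla v$ are obtained by substitution from
\begin{equation}\label{VG}
\mathbf V=\sum_{j=1}^J\eps^jV_j,\qquad\mathbf G=\sum_{j=1}^J(\eps^{j-1}\nabla_\nu V_j+\eps^j\nabla_xV_j).
\end{equation}
In both sums the coefficient of $\eps^i$ is $O_L(L^{2i})$ and negligible. Integrate $|v|^2+|\nabla v|^2$ over the segment $\eps L/2<\rho<\eps L$ of the normal at $x'$. By \eqref{flat}, the result is always $O(\eps L^{-2\alpha})$, and it is $O(L^{-\infty})$ for nonresonant $x'$. By \eqref{caps}, the integral over $x'$ is $O(\eps L^{1-d-\alpha})$. It remains to use \eqref{exps}.
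\end{proof}

\section{Expansion of the resolvent}

\subsection{The principal order}\label{s51}
We need the results of Suslina \cite{Su1,Su2}. For bounded measurable $g$, a bounded $C^{1,1}$-domain, and sufficiently small $\eps$, they give
\[
\|\A_\eps^{-1}-(\A^0)^{-1}\|\le C\eps,\qquad\|(\A_\eps+\lambda)^{-1}-(\A^0+\lambda)^{-1}\|\le C(\eps\lambda^{-1/2}+\eps^2),\quad\lambda\ge1,
\]
in the operator norm in $L_2(\O)$. If $\eps$ or $\eps^2\lambda$ is not small, we use the trivial bound $C(1+\lambda)^{-1}$. Thus $\A_\eps$ and $\A^0$ satisfy Condition \ref{c1}, and \eqref{neu} applies to them.

\subsection{The matrix elements of the resolvent}

\begin{theorem}\label{res}
Suppose that Condition {\rm\ref{c3}} is satisfied. There are positive numbers $\kappa,c,C,K$ and sesquilinear forms $r_j(z;\cdot,\cdot)$, holomorphic in $z\notin\operatorname{spec}\A^0$, with the following property. Let $z\in\mathcal Z_\Lambda$ and $0<\eps\le c\Lambda^{-3}$. Let $f,f'$ be smooth up to the boundary, with $\|f\|_{C^K},\|f'\|_{C^K}\le1$. Put $u_0=(\A^0-z)^{-1}f$ and $u_0'=(\A^0-z^*)^{-1}f'$. Then $|r_j(z;f,f')|\le C\Lambda^K$, and
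\[
\Bigl|\bigl((\A_\eps-z)^{-1}f,f'\bigr)-(u_0,f')-\sum_{1\le j\le q}\eps^jr_j(z;f,f')+\eps^q\mathfrak s_{1/\eps}[u_0,u_0']\Bigr|\le C\Lambda^K\eps^{q+\kappa}.
\]
The forms $r_j$ do not change when $g$ is translated. The first of them is
\begin{equation}\label{r1}
r_1(z;f,f')=(\dv h_1,u_0')-\int_{\partial\O}\ip{E_0(\nu)\partial_\nu u_0}{\partial_\nu u_0'}\,dS .
\end{equation}
\end{theorem}

\begin{proof}
Take the parameters \eqref{par}. Objects constructed from $(z^*,f')$ are marked by a prime. Put $I_\eps=((\A_\eps-z)^{-1}f,f')$.

\emph{Step 1. Reduction to three integrals.} We have $(\A_\eps-z)^{-1}f=w-(\A_\eps-z)^{-1}r$, and similarly for $f'$. By \eqref{neu}, the resolvent acts from $H^{-1}$ to $H^1_0$ with norm at most $C\Lambda^2$. Hence,
\[
I_\eps=(w,f')-r(w')+O(\|r\|_{H^{-1}}\|r'\|_{H^{-1}}).
\]
Up to $O(\eps^{d+1})$, Lemma \ref{resid} and Green's formula give
\[
r(w')=\mathfrak a[v,U']+\mathfrak a[v,v'],\qquad\mathfrak a[v,U']=(v,f')+\int_{\partial\O}\ip U{(a^\eps\nabla U')\nu}\,dS .
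\]
Here we used that $v=-U$ on $\partial\O$ and that $\nu$ is the inner normal. Thus,
\begin{equation}\label{three}
I_\eps=(U,f')-\int_{\partial\O}\ip U{(a^\eps\nabla U')\nu}\,dS-\mathfrak a[v,v']+O(\eps^{q+\kappa}).
\end{equation}
We split each integrand into its mean value in $y$ and its oscillating part.

\emph{Step 2. The first two integrals.} Their mean parts are polynomials in $\eps$ of degree at most $2J$. We have
\begin{equation}\label{Ut}
\sum_{j=1}^J\eps^j\wt U_j=\eps\bigl(\Phi\nabla u_0+O_L(\mu)\bigr).
\end{equation}
By Lemma \ref{osc}($3^\circ$), the oscillating part of $(U,f')$ is $O(\eps^{q+1})$.

Next, $a^\eps\nabla U'=\mathbf Q^\eps$, where $\mathbf Q=\sum_{j<J}\eps^jQ_j'+\eps^Ja\nabla_xU_J'$. By Lemma \ref{bounds} and \eqref{int},
\[
\mathbf Q=\wt a\nabla u_0'+O_L(\mu),\qquad\dv_y\mathbf Q=O_L(\eps L).
\]
On the boundary, $\sum_j\eps^ju_j=-\sum_j\eps^j\xi_j=O_L(\eps L^{1/2})$. By Lemma \ref{osc}($2^\circ$), this summand of $U$ contributes $O(\eps L^{3/2}\eps^q)=O(\mu\eps^q)$ to the oscillating part of the second integral. The summand \eqref{Ut} gives the integrand
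\begin{equation}\label{e1}
\eps\bigl(\ip{X_p}{\sigma_{p'}\nu}+O_L(\mu)\bigr),\qquad p=\partial_\nu u_0,\quad p'=\partial_\nu u_0',
\end{equation}
because $\nabla u_0=p\otimes\nu$ and $\nabla u_0'=p'\otimes\nu$ on $\partial\O$.

\emph{Step 3. The energy of the layer.} Let $dx=\mathcal J(x',\rho)\,dS\,d\rho$ in the collar. In the notation \eqref{VG},
\[
\mathfrak a[v,v']=\eps\int_{\partial\O}e(x',x'/\eps;\eps)\,dS,\qquad e=\int_0^L\bigl(\ip{a\mathbf G}{\mathbf G'}-z\ip{\mathbf V}{\mathbf V'}\bigr)^\flat\mathcal J(x',\eps t)\,dt .
\]
For fixed $L$, the function $e$ is defined for $0\le\eps\le L^{-2}$. By \eqref{flat} and the Cauchy inequality, $\partial_\eps^ie=O_L(L^{2i})$. Taylor's formula shows that $\int_{\partial\O}\overline e\,dS$ is a polynomial in $\eps$ of degree less than $J$, up to $O(\mu^J)$. It also shows that $e=e|_{\eps=0}+O_L(\mu)$.

For $x\in\partial\O$ we have $V_1=V_p^L$. Hence the sum of $\eps e$ and \eqref{e1} is
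\[
\eps\bigl(\ip{E^L(\nu,y)p}{p'}+O_L(\mu)\bigr).
\]
We apply Lemma \ref{osc}($1^\circ$). The bounds for the individual coefficients in the proof of Lemma \ref{l4} allow us to replace $E^L$ by $E$ in the resulting series, with the error $O(\eps^qL^{-\alpha/2})$. Using Lemma \ref{l4}($2^\circ$), \eqref{exps}, and \eqref{three}, we arrive at
\begin{equation}\label{loc}
|I_\eps+\eps^q\mathfrak s_{1/\eps}[u_0,u_0']-\pi_L(\eps)|\le C\eps_*^{q+\kappa},\qquad\eps_*/4\le\eps\le\eps_* .
\end{equation}
Here $\pi_L$ is a polynomial of degree at most $2J$, formed from the mean parts. Its coefficients are sesquilinear in $(f,f')$ and holomorphic in $z$. A translation of $g$ only translates $U_j$ and $V_j$ in $y$, so it does not change $\pi_L$.

\emph{Step 4. Removal of the truncation.} Apply \eqref{loc} with $\eps_*=2^{-i}c\Lambda^{-3}$, $i\ge0$. The function approximated there does not depend on $L$. So Lemma \ref{poly} with $\sigma=q+\kappa$ gives the expansion and the bounds. The $r_j$ are the limits of the coefficients of $\pi_L$, and the convergence is uniform on $\mathcal Z_\Lambda$. By uniqueness of asymptotic expansions, they do not depend on $\Lambda$.

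The constant term of $\pi_L$ is $(u_0,f')$. The coefficient of $\eps$ is
\[
(u_1,f')-\int_{\partial\O}\ip{u_1}{(a^0\nabla u_0')\nu}\,dS-\int_{\partial\O}\ip{E_0^L(\nu)p}{p'}\,dS .
\]
By Green's formula and \eqref{uj}, the first two terms add up to $(\dv h_1,u_0')$. This expression involves only $u_0$ and $u_0'$. Letting $L\to\infty$, we obtain \eqref{r1}.
\end{proof}

\subsection{The eigenvalues}

\begin{corollary}\label{eig}
Under Condition {\rm\ref{c3}}, let $\lambda$ be a simple eigenvalue of $\A^0$ with normalized eigenfunction $\psi$. The eigenvalue of $\A_\eps$ that tends to $\lambda$ satisfies
\[
\lambda_\eps=\lambda+\sum_{1\le j\le q}\eps^j\lambda^{(j)}+\eps^q\mathfrak s_{1/\eps}[\psi,\psi]+O(\eps^{q+\kappa}).
\]
The numbers $\lambda^{(j)}$ do not change when $g$ is translated.
\end{corollary}

\begin{proof}
Put $I_\eps(z)=((\A_\eps-z)^{-1}\psi,\psi)$. For small $\eps$, we have $\lambda_\eps=\oint zI_\eps\,dz\big/\oint I_\eps\,dz$, where the integrals are over a small circle around $\lambda$. Apply Theorem \ref{res}, in which now $\mathfrak s_R[u_0,u_0']=(\lambda-z)^{-2}\mathfrak s_R[\psi,\psi]$.
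\end{proof}

For multiple eigenvalues, the corresponding statement is the expansion of the matrix $H$ in the proof of Theorem \ref{abs2}.

\section*{Chapter 3. Homogenization problems for hyperbolic equations}

\section{Approximation for the operators $\cos(\tau\A_\eps^{1/2})$ and $\A_\eps^{-1/2}\sin(\tau\A_\eps^{1/2})$}

\subsection{Approximation in the principal order}
Theorem \ref{abs1} and Subsection \ref{s51} give the following result at once.

\begin{theorem}\label{princ}
Let $g$ be bounded and measurable, and let $\partial\O\in C^{1,1}$. For $\tau\in\R$ and $0<\eps\le1$,
\begin{align*}
\|\cos(\tau\A_\eps^{1/2})-\cos(\tau(\A^0)^{1/2})\|_{\HH^2\to L_2}&\le C(1+|\tau|)\eps,\\
\|\A_\eps^{-1/2}\sin(\tau\A_\eps^{1/2})-(\A^0)^{-1/2}\sin(\tau(\A^0)^{1/2})\|_{\HH^1\to L_2}&\le C(1+|\tau|)\eps .
\end{align*}
\end{theorem}

\subsection{Approximation for long times}
By Weyl's bound, $\A^0$ has at most $C\lambda^{d/2}$ eigenvalues below $\lambda$. Choose the projections $P_l$ as in \S1. Let $S_l(R)$ be the operator in $\operatorname{Ran}P_l$ generated by the form \eqref{sform}, and define $F(R)$ by \eqref{F}.

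\begin{theorem}\label{main}
Suppose that Condition {\rm\ref{c3}} is satisfied, and let $q=(d+1)/2$. There are numbers $\kappa,s,C>0$ and selfadjoint block operators $B_j$, $1\le j\le q$, that are independent of $\eps$ and do not change when $g$ is translated, with the following properties. Put
\[
\B_\eps^\circ=(\A^0)^{1/2}+\sum_{1\le j\le q}\eps^jB_j,\qquad\B_\eps=\B_\eps^\circ+\eps^qF(1/\eps).
\]
$1^\circ$. For $\tau\in\R$ and $0<\eps\le1$,
\begin{align*}
\|\cos(\tau\A_\eps^{1/2})-\cos(\tau\B_\eps)\|_{\HH^s\to L_2}&\le C(\eps+|\tau|\eps^{q+\kappa}),\\
\|\A_\eps^{-1/2}\sin(\tau\A_\eps^{1/2})-\sin(\tau\B_\eps)(\A^0)^{-1/2}\|_{\HH^s\to L_2}&\le C(\eps+|\tau|\eps^{q+\kappa}).
\end{align*}
$2^\circ$. If $\B_\eps$ is replaced by $\B_\eps^\circ$, both estimates hold with the right-hand side $C(\eps+|\tau|\eps^q)$.
\end{theorem}

\begin{proof}
By elliptic regularity, $\|f\|_{C^K}\le Cl^{K'}\|f\|_{L_2}$ for $f\in\operatorname{Ran}P_l$, with $K'$ depending on $K$ and $d$. So Theorem \ref{res} with $\Lambda=Cl^{d/2}$ gives Condition \ref{c2}, where the operators $T_{l,j}(z)$ are generated by the forms $r_j$. Theorem \ref{abs2} yields the estimates for the exponential, and hence for $\cos(\tau\A_\eps^{1/2})$ and $\sin(\tau\A_\eps^{1/2})$. Finally, $\|\A_\eps^{-1/2}-(\A^0)^{-1/2}\|_{\HH^1\to L_2}\le C\eps$, by Theorem \ref{abs1} with $r=1$ and $\tau=0$.
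\end{proof}

\subsection{The initial-boundary value problem}
Let $u_\eps$ solve the problem
\[
\partial_\tau^2u_\eps=-\A_\eps u_\eps,\qquad u_\eps(0)=\phi_0,\qquad\partial_\tau u_\eps(0)=\phi_1 .
\]
Put $u_\eps^{\rm eff}(\tau)=\cos(\tau\B_\eps)\phi_0+\sin(\tau\B_\eps)(\A^0)^{-1/2}\phi_1$.

\begin{corollary}
Suppose that Condition {\rm\ref{c3}} is satisfied. If $\phi_0,\phi_1\in\HH^s$, then
\[
\|u_\eps(\tau)-u_\eps^{\rm eff}(\tau)\|_{L_2}\le C(\eps+|\tau|\eps^{q+\kappa})(\|\phi_0\|_{\HH^s}+\|\phi_1\|_{\HH^s}).
\]
If $\phi_0,\phi_1\in L_2$, then for every $T$ the left-hand side tends to zero as $\eps\to0$, uniformly for $|\tau|\le T\eps^{-q}$.
\end{corollary}

\begin{proof}
The first assertion restates Theorem \ref{main}($1^\circ$). The second follows by density, since all the operators involved are uniformly bounded in $L_2$.
\end{proof}

\section{The acoustics operator. Sharpness of the results with respect to time}

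In this section $\A_\eps=-\dv g(x/\eps)\nabla$ with a real symmetric matrix $g$, and Condition \ref{c3} is satisfied. Then $a=g$, and the corrector $\Phi=(\Phi_1,\dots,\Phi_d)$ is real. Let $\lambda$ be the first eigenvalue of $\A^0$, and let $\psi>0$ be the normalized eigenfunction. This eigenvalue is simple, and $\partial_\nu\psi>0$ on $\partial\O$ by Hopf's lemma. By \eqref{neu}, the corresponding spectral projections differ by $O(\eps)$. Hence, uniformly in $\tau\in\R$,
\begin{equation}\label{mode}
\|\cos(\tau\A_\eps^{1/2})\psi-\cos(\tau\sqrt{\lambda_\eps})\psi\|_{L_2}\le C\eps .
\end{equation}

\subsection{Sharpness of Theorem \ref{princ}}

\begin{theorem}\label{sharp1}
We have
\begin{equation}\label{lam1}
\lambda^{(1)}=\int_{\partial\O}E_0(\nu)|\partial_\nu\psi|^2\,dS .
\end{equation}
Suppose that $\O$ has a center of symmetry and that $\dv g\not\equiv0$. Then $\lambda^{(1)}>0$. In this case, for any $s$, there is no function $C(\tau)=o(|\tau|)$, $|\tau|\to\infty$, such that
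\[
\|\cos(\tau\A_\eps^{1/2})-\cos(\tau(\A^0)^{1/2})\|_{\HH^s\to L_2}\le C(\tau)\eps
\]
for all $\tau$ and sufficiently small $\eps$.
\end{theorem}

\begin{proof}
Testing \eqref{int} for $j=1$ with $\Phi_i$ and using the cell problem, we find that the $i$th component of $h_1$ is
\[
\sum_{j,l}\bigl(\overline{\Phi_l\wt a_{ji}}-\overline{\Phi_i\wt a_{jl}}\bigr)\partial_j\partial_lu_0 .
\]
The coefficient is antisymmetric in $(i,l)$, so $\dv h_1=0$. Now \eqref{lam1} follows from \eqref{r1} and the proof of Corollary \ref{eig}.

The first term in \eqref{E} is odd in $\nu$. If $\O$ is centrally symmetric, so is $\psi$, and this term does not contribute to \eqref{lam1}. The mean value of the second term is the energy of $V_p$, where $p=1$. If the energy vanishes, then $X_p=\ip\Phi\nu$ has only Fourier modes parallel to $\nu$. For almost every $\nu$ this means that $\ip\Phi\nu=0$. But $\Phi\not\equiv0$, because $\dv g\not\equiv0$. So the energy is positive for almost every $\nu$, and $\lambda^{(1)}>0$.

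Apply the assumed estimate to $\psi$, divide by $\eps$, and let $\eps\to0$. By \eqref{mode}, we get $C(\tau)\ge c|\tau\sin(\tau\sqrt\lambda)|-C$. This excludes $C(\tau)=o(|\tau|)$.
\end{proof}

By Hadamard's formula, \eqref{lam1} corresponds to moving the boundary inward by $\eps E_0(\nu)/\ip{g^0\nu}\nu$.

\subsection{Sharpness of the time scale $\eps^{-(d+1)/2}$}
For $y\in\T$, let $\A_{\eps,y}$ be the operator with the matrix $g(x/\eps+y)$. By Theorem \ref{main}($2^\circ$),
\[
\|\cos(\tau\A_{\eps,y}^{1/2})-\cos(\tau\A_\eps^{1/2})\|_{\HH^s\to L_2}\le C(\eps+|\tau|\eps^q).
\]
We show that the term $|\tau|\eps^q$ cannot be improved.

\begin{condition}\label{c4}
We have $E_k(k/|k|)\ne0$ for at least one $0\ne k\in\wt\Gamma$.
\end{condition}

This condition says that, for some rational normal, the effect of a flat boundary depends on the position of the cut. For flat boundaries such dependence is well known \cite{SV,MV}.

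\begin{remark}
Condition \ref{c4} holds for every laminate $g(y)=\gamma(\ip{k_0}y)\mathbf 1$, where $0\ne k_0\in\wt\Gamma$ and $\gamma>0$ is smooth, $2\pi$-periodic, and nonconstant. Indeed, let $\nu=k_0/|k_0|$ and $p=1$. Then $X_p$ is a nonconstant function of $\ip\nu y$. The minimizer $V_p=-X_p(y-t\nu)$ has zero energy. So $E(\nu,y)=\underline\gamma X_p(y)$, where $\underline\gamma$ is the harmonic mean of $\gamma$. This real function has a nonzero Fourier coefficient at a positive multiple of $k_0$.

Further, $\Phi$ and $\nabla_\nu V_p$ are obtained by solving coercive linear problems. Therefore, $E_k(\nu)$ is continuous in $g$, and analytic along the segment joining any $g$ to a laminate. Hence Condition \ref{c4} holds on an open dense subset of the smooth real positive definite matrices $g$.
\end{remark}

\begin{theorem}\label{sharp2}
Suppose that Conditions {\rm\ref{c3}} and {\rm\ref{c4}} are satisfied. Then there are $y\in\T$, a sequence $\eps_i\to0$, and $c>0$ such that, for every $T\in(0,1]$,
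\[
\liminf_{i\to\infty}\ \sup_{0\le\tau\le T\eps_i^{-q}}\bigl\|\cos(\tau\A_{\eps_i,y}^{1/2})\psi-\cos(\tau\A_{\eps_i}^{1/2})\psi\bigr\|_{L_2}\ge cT .
\]
In particular, no approximation that is the same for all translates of $g$ can have error $o(1)$ on the interval $|\tau|\le T\eps^{-(d+1)/2}$ for all of them.
\end{theorem}

\begin{proof}
A translation of $g$ by $y$ multiplies $N_k$ by $e^{i\ip ky}$. Denote the resulting value of $\mathfrak s_R[\psi,\psi]$ by $S(R,y)$. By \eqref{sform}, the $k$th Fourier coefficient of $S(R,\cdot)$ is
\[
N_k|\partial_\nu\psi(x_k)|^2e^{iR\ip k{x_k}}+N_{-k}^*|\partial_\nu\psi(x_{-k})|^2e^{iR\ip k{x_{-k}}}.
\]
The two frequencies are different: they are the minimum and the maximum of $\ip kx$ on $\partial\O$. For the vector $k$ from Condition \ref{c4}, the first amplitude is nonzero. So there are $R_0$ and $y$ with
\[
\Delta:=S(R_0,y)-S(R_0,0)\ne0 .
\]
By almost periodicity, $S(R_i,y)-S(R_i,0)\to\Delta$ along a sequence $R_i\to\infty$. Put $\eps_i=1/R_i$.

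Let $\omega_i^2$ and $\wt\omega_i^2$ be the first eigenvalues of $\A_{\eps_i}$ and $\A_{\eps_i,y}$. By Corollary \ref{eig},
\[
\eps_i^{-q}(\wt\omega_i-\omega_i)\to\Delta/(2\sqrt\lambda).
\]
By \eqref{mode}, the norm in question equals
\[
2\Bigl|\sin\frac{\tau(\wt\omega_i+\omega_i)}2\,\sin\frac{\tau(\wt\omega_i-\omega_i)}2\Bigr|+O(\eps_i).
\]
The first sine attains modulus one on every interval of a fixed length, while the second varies on the scale $\eps_i^{-q}$. Therefore, the supremum tends to
\[
2\max_{0\le t\le T}\bigl|\sin\bigl(t\Delta/(4\sqrt\lambda)\bigr)\bigr|\ge cT .\qedhere
\]
\end{proof}

\begin{thebibliography}{AKMP}

\bibitem[ALR]{ALR} G.~Allaire, A.~Lamacz-Keymling, J.~Rauch, \emph{Crime pays; homogenized wave equations for long times}, Asymptot. Anal. \textbf{128} (2022).

\bibitem[AKMP]{AKMP} S.~Armstrong, T.~Kuusi, J.-C.~Mourrat, C.~Prange, \emph{Quantitative analysis of boundary layers in periodic homogenization}, Arch. Ration. Mech. Anal. \textbf{226} (2017).

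\bibitem[BaPa]{BaPa} N.~Bakhvalov, G.~Panasenko, \emph{Homogenisation: averaging processes in periodic media}, Kluwer, 1989.

\bibitem[BG]{BG} A.~Benoit, A.~Gloria, \emph{Long-time homogenization and asymptotic ballistic transport of classical waves}, arXiv:1701.08600.

\bibitem[BeLP]{BeLP} A.~Bensoussan, J.-L.~Lions, G.~Papanicolaou, \emph{Asymptotic analysis for periodic structures}, North-Holland, 1978.

\bibitem[BSu1]{BSu1} M.~Sh.~Birman, T.~A.~Suslina, \emph{Second order periodic differential operators. Threshold properties and homogenization}, Algebra i Analiz \textbf{15} (2003), no.~5.

\bibitem[BSu2]{BSu2} M.~Sh.~Birman, T.~A.~Suslina, \emph{Operator error estimates in the homogenization problem for nonstationary periodic equations}, Algebra i Analiz \textbf{20} (2008), no.~6.

\bibitem[dC]{dC} J.~des Cloizeaux, \emph{Extension d'une formule de Lagrange \`a des probl\`emes de valeurs propres}, Nuclear Phys. \textbf{20} (1960).

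\bibitem[DLS]{DLS} T.~Dohnal, A.~Lamacz, B.~Schweizer, \emph{Bloch-wave homogenization on large time scales and dispersive effective wave equations}, Multiscale Model. Simul. \textbf{12} (2014).

\bibitem[DSu]{DSu} M.~A.~Dorodnyi, T.~A.~Suslina, \emph{Homogenization of hyperbolic equations with periodic coefficients in $\R^d$: sharpness of the results}, Algebra i Analiz \textbf{32} (2020), no.~4.

\bibitem[DGR]{DGR} M.~Duerinckx, A.~Gloria, M.~Ruf, \emph{A spectral ansatz for the long-time homogenization of the wave equation}, arXiv:2303.07684.

\bibitem[GWW]{GWW} J.~Geng, S.~Wang, W.~Wang, \emph{Uniform boundary observability for periodic waves, I: up to the $\eps^{-1}$ eigenvalue scale}, arXiv:2610.33547.

\bibitem[GM]{GM} D.~G\'erard-Varet, N.~Masmoudi, \emph{Homogenization and boundary layers}, Acta Math. \textbf{209} (2012).

\bibitem[He]{He} C.~S.~Herz, \emph{Fourier transforms related to convex sets}, Ann. of Math. \textbf{75} (1962).

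\bibitem[Hl]{Hl} E.~Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern. I}, Monatsh. Math. \textbf{54} (1950).

\bibitem[HZ]{HZ} Z.~Huang, J.~Zhuge, \emph{Uniform boundary observability for periodic wave equations with low frequency exponent $4/3$}, arXiv:2611.04661.

\bibitem[LS]{LS} F.~Lin, Z.~Shen, \emph{Uniform boundary controllability and homogenization of wave equations}, J. Eur. Math. Soc. \textbf{24} (2022); see also the erratum.

\bibitem[M1]{M1} Yu.~M.~Meshkova, \emph{On operator error estimates for homogenization of hyperbolic systems with periodic coefficients}, J. Spectr. Theory \textbf{11} (2021).

\bibitem[M2]{M2} Yu.~M.~Meshkova, \emph{On homogenization of the first initial-boundary value problem for periodic hyperbolic systems}, Appl. Anal. \textbf{99} (2020).

\bibitem[MV]{MV} S.~Moskow, M.~Vogelius, \emph{First-order corrections to the homogenised eigenvalues of a periodic composite medium. A convergence proof}, Proc. Roy. Soc. Edinburgh Sect.~A \textbf{127} (1997).

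\bibitem[Pe]{Pe} V.~V.~Peller, \emph{Hankel operators in the perturbation theory of unbounded self-adjoint operators}, in: Analysis and partial differential equations, Dekker, 1990.

\bibitem[Pr]{Pr} C.~Prange, \emph{First-order expansion for the Dirichlet eigenvalues of an elliptic system with oscillating coefficients}, Asymptot. Anal. \textbf{83} (2013).

\bibitem[SaSy]{SaSy} F.~Santosa, W.~Symes, \emph{A dispersive effective medium for wave propagation in periodic composites}, SIAM J. Appl. Math. \textbf{51} (1991).

\bibitem[SV]{SV} F.~Santosa, M.~Vogelius, \emph{First-order corrections to the homogenized eigenvalues of a periodic composite medium}, SIAM J. Appl. Math. \textbf{53} (1993).

\bibitem[ShZ]{ShZ} Z.~Shen, J.~Zhuge, \emph{Boundary layers in periodic homogenization of Neumann problems}, Comm. Pure Appl. Math. \textbf{71} (2018).

\bibitem[Su1]{Su1} T.~A.~Suslina, \emph{Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates}, Mathematika \textbf{59} (2013).

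\bibitem[Su2]{Su2} T.~A.~Suslina, \emph{Homogenization of elliptic operators with periodic coefficients in dependence of the spectral parameter}, Algebra i Analiz \textbf{27} (2015), no.~4.

\bibitem[Zh]{Zh} J.~Zhuge, \emph{First-order expansions for eigenvalues and eigenfunctions in periodic homogenization}, Proc. Roy. Soc. Edinburgh Sect.~A \textbf{150} (2020).

\end{thebibliography}

\end{document}
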